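\documentclass[12pt]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Meeting all longest paths in graphs with no long hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallai (1966) asked whether all longest paths of a connected graph have a
common vertex. This is false in general, and Jobson, K\'ezdy, Lehel, and White
(2016) proved it for cographs and for dually chordal graphs.
We answer Gallai's question for distance-hereditary graphs: in every
$k$-connected distance-hereditary graph, at least $k$ vertices lie on all
longest paths and, when $k\ge2$, at least $k$ vertices lie on all longest
cycles. The conjectures of Hippchen and Smith follow for this class.
We also prove that in every connected graph $G$ with no hole of length more
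than~$\ell$, some set of at most
\[
  (\ell+1)\bigl(\log_2\alpha(G)+3\bigr)
\]
vertices meets all longest paths, and likewise for longest cycles when $G$ is
$2$-connected.
\end{abstract}
\maketitle

\section{Introduction}
We consider only finite simple graphs. A \emph{hole} is an induced cycle of
length at least four, and $\alpha(G)$ is the largest size of a stable set
of~$G$. For $X\subseteq V(G)$, we put $\alpha(X)=\alpha(G[X])$, we let $N(X)$
be the set of vertices outside $X$ with a neighbor in~$X$, and we put
$N[X]=X\cup N(X)$. The set $X$ is \emph{connected} if it is nonempty and $G[X]$
is connected. Components are identified with their vertex sets. Two disjoint
sets \emph{touch} if some edge joins them, and one is \emph{complete} to the
other if all edges between them are present. A $k$-connected graph has more
than $k$ vertices. A graph is \emph{distance-hereditary} if each of its induced
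paths is a shortest path; such a graph has no hole of length more than four.

Throughout, $\LL$ is either the set of longest paths of a connected graph $G$
with at least two vertices, or the set of longest cycles of a $2$-connected
graph~$G$. Its elements are called \emph{members}. In both cases it is well
known that any two members share a vertex.

Gallai~\cite{Gallai} asked whether some vertex lies on all longest paths of a
connected graph, and Walther~\cite{Walther} found a counterexample. The
question has since been studied class by class. The answer is positive for
split graphs~\cite{KP}, interval graphs~\cite{BGLS}, dually chordal graphs and
cographs~\cite{JKLW}, $2K_2$-free graphs~\cite{GS}, and $P_4$-sparse
graphs~\cite{CL}. For $k$-connected graphs, Smith (see~\cite{Grotschel})
conjectured that any two longest cycles share at least $k$ vertices when
$k\ge2$, and Hippchen~\cite{Hippchen} conjectured the same for longest paths.

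Distance-hereditary graphs include all trees, block graphs, and cographs. To
our knowledge, Gallai's question was open for this class. We settle it, together
with both conjectures for the class.

\begin{theorem}\label{thm:dh}
  Let $k\ge1$ and let $G$ be a $k$-connected distance-hereditary graph.
  Then at least $k$ vertices of $G$ lie on every longest path.
  If $k\ge2$, then at least $k$ vertices of $G$ lie on every longest cycle.
\end{theorem}

The graph $K_{k,k+2}$ shows that $k$ cannot be replaced by $k+1$.

For wider classes, one asks for a small set meeting all members of~$\LL$.
Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW} proved that $O(\sqrt n)$
vertices suffice in every $n$-vertex graph. For chordal graphs, Long, Milans,
and Wigal~\cite{LMW} obtained $O(\log^2n)$ for paths and $O(\log n)$ for
cycles. Our second result allows holes of any bounded length, and its bound
depends on the stability number in place of~$n$.

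\begin{theorem}\label{thm:holes}
  Let $\ell\ge3$ and let $G$ be a connected graph with no hole of length more
  than~$\ell$. Then some set of at most $(\ell+1)(\log_2\alpha(G)+3)$ vertices
  meets every longest path of~$G$. If $G$ is $2$-connected, then some set of at
  most this size meets every longest cycle of~$G$.
\end{theorem}

We know of no earlier polylogarithmic bound for any $\ell\ge4$. We make no claim
that the bound is tight.

\medskip
\noindent\textbf{Method.}
A distance-hereditary graph can be taken apart along cuts whose edges form
complete bipartite graphs. A path crossing such a cut leaves a system of paths
on each side, and two systems can be glued together whenever their numbers of
ends match. Algorithms for Hamiltonian problems on this class use the same
observation~\cite{HC}. The new ingredient is a \emph{balancing lemma}: two
systems on the same side can be rearranged, with no loss in total size, so that
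their numbers of ends are as equal as possible.

Suppose that one longest path misses a boundary vertex on the left of a cut,
and another misses one on the right. We add the two missing vertices, balance
both sides, and glue. This gives two paths with two more vertices in total,
which is impossible. So the boundary of one side lies on all longest paths
crossing the cut. We then choose a suitable cut by a Helly-type argument, like
the one used for tree-decompositions by Rautenbach and Sereni~\cite{RS}.

For Theorem~\ref{thm:holes} we use the path argument of
Gy\'arf\'as~\cite{Gyarfas}. When long holes are excluded, the last few vertices
of a Gy\'arf\'as path dominate the neighborhood of the component ahead of it, as
in the work of Kosowski, Li, Nisse, and Suchan~\cite{KLNS}. Dominating sets were
used to find small transversals by Lima, Nikabadi, and
Rz\k{a}\.zewski~\cite{LNR}, and a halving strategy was used in~\cite{LMW}.
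The difficulty is that different members may enter different components when a
neighborhood is deleted. The \emph{ear lemma} shows that, at the cost of two
vertices, we need to follow only one of these components.

\section{A balancing lemma}\label{sec:balance}
In this section and the next, $G$ is a connected distance-hereditary graph with
at least two vertices. Such graphs have rank-width at most one
\cite[Proposition~7.3]{Oum}. This means that there is a tree $T$ whose leaves
are the vertices of~$G$, whose other nodes have degree three, and which has the
following property. Each edge of $T$ divides $V(G)$ into two sets $L$ and~$R$,
which we call \emph{sides}. If the \emph{boundary} $\partial L$ denotes the set
of vertices of $L$ with a neighbor outside~$L$, then $\partial L$ is complete
to~$\partial R$.

Boundaries are nonempty because $G$ is connected, and all vertices of
$\partial L$ have the same neighbors outside~$L$. An internal node of $T$
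divides $V(G)$ into three sides $X,Y,W$, and we have the following two facts.
\begin{itemize}
  \item If $X$ touches $Y$, then $\partial X$ is complete to $\partial Y$.
  \item The set $\partial(X\cup Y)$ contains all of $\partial X$ if $X$
    touches~$W$, and none of $X$ otherwise.
\end{itemize}

We regard every path as having two ends, which are at the same vertex if the
path has only one vertex. A \emph{system} in a side $L$ is a possibly empty set
of vertex-disjoint paths of $G[L]$, with each end marked \emph{attached} or
\emph{free}, such that
\begin{itemize}
  \item every attached end lies in $\partial L$,
  \item every path has an attached end, and
  \item there are at most two free ends in total.
\end{itemize}
Its \emph{size} is its number of vertices. Its \emph{type} is $(d,q)$, where
$d$ and $q$ are the numbers of attached and free ends. Thus $d\ge q$ and
$d\equiv q\pmod2$.

Given systems in disjoint sides $X$ and~$Y$, a \emph{joining step} adds an edge
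of $G$ between an attached end in $X$ and an attached end in~$Y$, and these two
cease to be ends.

\begin{lemma}\label{lem:join}
  Consider systems of types $(d_X,q_X)$ and $(d_Y,q_Y)$ in disjoint sides $X$
  and~$Y$, where $q=q_X+q_Y\le2$. Let $0\le m\le\min\{d_X,d_Y\}$, and suppose
  that $m=0$ or $\partial X$ is complete to~$\partial Y$.
  \begin{enumerate}
    \item If $2m<d_X+d_Y$, then $m$ joining steps can be made so that the result
      is a set of vertex-disjoint paths, each with an attached end.
    \item Suppose that $m=d_X=d_Y\ge1$, and let $U$ be the set of vertices of
      the two systems. If $q=2$, then $U$ is the vertex set of a path. If $q=0$
      and $|U|\ge3$, then $U$ is the vertex set of a cycle.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Call two attached ends \emph{incompatible} if they belong to the same path, or
  to two paths that each have a free end. Every attached end is incompatible
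  with at most one other, since there are at most two free ends. In~(1), before
  each step there are at least three attached ends, with at least one in each of
  $X$ and~$Y$. So one of $X,Y$ contains two of them, and we can join a
  compatible pair. This creates no cycle and leaves an attached end on every
  path.

  For (2), make $m-1$ steps using~(1). One attached end remains in $X$ and one
  in~$Y$. We now have two paths if $q=2$ and one path if $q=0$. Joining the two
  remaining attached ends finishes the proof.
\end{proof}

Two integer pairs $(d_1,q_1)$ and $(d_2,q_2)$ with $d_i\equiv q_i\pmod 2$ are
\emph{balanced} if
\[
  |d_1-d_2|\le2\qquad\text{and}\qquad|q_1-q_2|\le1.
\]
Balanced pairs are determined, up to their order, by the sums $D=d_1+d_2$ and
$Q=q_1+q_2$. Indeed, if $Q$ is odd, then $\{q_1,q_2\}=\{(Q\pm1)/2\}$ and
$\{d_1,d_2\}=\{(D\pm1)/2\}$, and parity decides how they are matched. If $Q$ is
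even, then $q_1=q_2=Q/2$, and parity decides whether $d_1=d_2=D/2$ or
$\{d_1,d_2\}=\{D/2\pm1\}$.

\begin{lemma}\label{lem:balance}
  For any two systems in a side~$L$, there are two systems in $L$ with balanced
  types that have the same total size, the same total number of attached ends,
  and the same total number of free ends.
\end{lemma}
\begin{proof}
  The proof is by induction on $|L|$. If $|L|=1$, then the possible types are
  $(0,0)$, $(1,1)$, and $(2,0)$, and any two of these are balanced. Otherwise
  some node of $T$ has sides $X$, $Y$, and $V(G)\setminus L$. Let $D$ and $Q$ be
  the total numbers of attached and free ends of the given systems. We may assume
  that their types are not balanced, and so
  \begin{equation}\label{eq:nontrivial}
    D\ge3\qquad\text{or}\qquad Q\ge2.
  \end{equation}

  Counting over both systems, let $M$ be the number of edges between $X$
  and~$Y$, and let $A$ and $B$ be the numbers of attached ends in $X$ and
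  in~$Y$. Then $A+B=D>0$, and by symmetry we assume that $B>0$. Delete the $M$
  edges and mark the new ends as attached. We get two systems in $X$ with $M+A$
  attached ends in total, and two systems in $Y$ with $M+B$ attached ends in
  total. By induction, replace each of these pairs by a pair with balanced
  types.

  Number the two systems in $X$ by $1$ and~$2$, and let $(\delta_X,\kappa_X)$ be
  the first type minus the second. Define $(\delta_Y,\kappa_Y)$ in the same way.
  Either $|\delta_X|=|\kappa_X|=1$, in which case we call $X$ \emph{odd}, or
  $\kappa_X=0$ and $\delta_X\in\{0,\pm2\}$. The same holds for~$Y$. Exchanging
  the two numbers in $X$ negates $(\delta_X,\kappa_X)$.

  We claim that the numberings and an integer $\mu\equiv M\pmod2$ can be chosen
  so that
  \begin{equation}\label{eq:mu}
    |\mu|\le M,\quad |\delta_X-\mu|\le A,\quad |\delta_Y-\mu|\le B,\quad
    |\delta_X+\delta_Y-2\mu|\le2,\quad |\kappa_X+\kappa_Y|\le1.
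  \end{equation}
  Since $\delta_X-\mu\equiv A\pmod2$, the second inequality holds if
  $|\delta_X-\mu|\le1$, or if $|\delta_X-\mu|=2$ and $A>0$. Similarly, the third
  holds whenever $|\delta_Y-\mu|\le2$. The last is automatic unless $X$ and $Y$
  are both odd. There are three cases.
  \begin{itemize}
    \item \emph{$M$ is odd.} Take $\mu=1$ and make $\delta_X\ge0$. If $X$ and
      $Y$ are both odd, make $\kappa_Y=-\kappa_X$; then $\delta_X-\mu=0$ and
      $\delta_Y-\mu\in\{0,-2\}$. Otherwise make $\delta_Y\ge0$; then both
      $|\delta_X-\mu|$ and $|\delta_Y-\mu|$ are at most~$1$.
    \item \emph{$M$ is even, and $A>0$ or $|\delta_X|\le1$.} Take $\mu=0$. If
      $X$ and $Y$ are both odd, make $\kappa_Y=-\kappa_X$. Otherwise make
      $\delta_X\ge0\ge\delta_Y$. Either way, $|\delta_X+\delta_Y|\le2$.
    \item \emph{$M$ is even, $A=0$, and $|\delta_X|=2$.} Here $M=M+A\ge2$. Take
      $\mu=2$ and make $\delta_X=2$ and $\delta_Y\ge0$. Then $\delta_X-\mu=0$ and
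      $|\delta_Y-\mu|\le2$.
  \end{itemize}
  This proves the claim.

  Put $m_1=(M+\mu)/2$ and $m_2=(M-\mu)/2$. We intend to make $m_i$ joining steps
  between the two systems numbered~$i$. The numbers of attached ends left in $X$
  and in $Y$ will be
  \[
    a_i=\tfrac12\bigl(A\pm(\delta_X-\mu)\bigr)\qquad\text{and}\qquad
    b_i=\tfrac12\bigl(B\pm(\delta_Y-\mu)\bigr),
  \]
  with the plus sign for $i=1$. By \eqref{eq:mu}, the integers $m_i,a_i,b_i$ are
  nonnegative. Let $d_i=a_i+b_i$, and let $q_i$ be the number of free ends in the
  two systems numbered~$i$. Then $d_i\equiv q_i\pmod2$, and by \eqref{eq:mu} the
  pairs $(d_1,q_1)$ and $(d_2,q_2)$ are balanced, with sums $D$ and~$Q$.

  Since $Q\le4$, we have $q_i\le2$. We also have $d_i\ge1$. For if $d_i=0$, then
  $Q\le D\le2$, so \eqref{eq:nontrivial} gives $Q=2$; but then $q_i=1$ and $d_i$
  is odd. Finally, if $m_i>0$, then $X$ touches~$Y$. So Lemma~\ref{lem:join}(1)
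  lets us make the joining steps. If $a_i>0$, then $A>0$, so $X$ meets
  $\partial L$ and hence $\partial X\subseteq\partial L$. The same applies
  to~$Y$. We have therefore obtained systems in $L$ of types $(d_1,q_1)$ and
  $(d_2,q_2)$, with the total size unchanged.
\end{proof}

\section{Proof for distance-hereditary graphs}\label{sec:dh}
A member \emph{crosses} a side if it meets both that side and its complement.

\begin{lemma}\label{lem:cut}
  Let $L$ and $R$ be complementary sides. Then every member crossing $L$
  contains $\partial L$, or every member crossing $L$ contains $\partial R$.
\end{lemma}
\begin{proof}
  Suppose that $P$ and $P'$ are members crossing~$L$, possibly equal, such that
  $P$ misses $x\in\partial L$ and $P'$ misses $y\in\partial R$. Let $c=2$ if the
  members are paths, and $c=0$ if they are cycles. Delete the edges of $P$
  between $L$ and~$R$. Mark the new ends as attached, and the original ends, if
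  any, as free. This gives a system in $L$ and a system in~$R$, of types $(d,q)$
  and $(d,c-q)$ with $d\ge1$. In the same way, $P'$ gives systems of types
  $(d',q')$ and $(d',c-q')$ with $d'\ge1$.

  Add $x$ to the system of $P$ in~$L$, and add $y$ to the system of $P'$ in~$R$,
  each as a one-vertex path with two attached ends. Each side now carries two
  systems with $d+d'+2\ge4$ attached ends in total. Apply
  Lemma~\ref{lem:balance} on both sides, and let $(d_1,q_1)$ and $(d_2,q_2)$ be
  the resulting types in~$L$. Then $d_1,d_2\ge1$.

  The pairs $(d_1,c-q_1)$ and $(d_2,c-q_2)$ are balanced and have the same sums
  as the types in~$R$. So they are the types in~$R$, in a suitable order. The four
  systems have total size $|V(P)|+|V(P')|+2$. Hence, for some~$i$, the systems of
  types $(d_i,q_i)$ in $L$ and $(d_i,c-q_i)$ in $R$ together have more vertices
  than~$P$. Lemma~\ref{lem:join}(2) turns them into a path if $c=2$ and a cycle
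  if $c=0$, contrary to the maximality of~$P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dh}]
  We will use the following observation twice.
  \begin{itemize}
    \item[$(*)$] If the three sides at a node of $T$ pairwise touch, then no
      member meets exactly two of them.
  \end{itemize}
  Indeed, such a member has an edge between these two sides, and any boundary
  vertex of the third side could be inserted into that edge.

  We first find a side crossed by every member. Suppose that there is none. Direct
  each edge of $T$ toward a side containing a member. Some node has all its edges
  directed toward it, and this node is not a leaf, because members have at least
  two vertices. Each of its three sides is avoided by some member. Since members
  pairwise intersect, no member lies within one of these sides. So for any two of
  the three sides, some member meets exactly those two. The three sides therefore
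  pairwise touch, contrary to~$(*)$.

  Let $Z$ be the set of vertices lying on every member, and suppose that $|Z|<k$.
  Then $G-Z'$ is connected for all $Z'\subseteq Z$. Call a side $L$ \emph{good} if
  every member crosses $L$ and $\partial L\subseteq Z$. By the previous paragraph
  and Lemma~\ref{lem:cut}, a good side exists. Let $L$ be a largest one. Since
  $G-\partial L$ is connected, we have $L=\partial L\subseteq Z$. Since
  $|V(G)|>k$, at least two vertices lie outside~$L$. So some node of $T$ has sides
  $L,X,Y$.

  As $G-L$ is connected, $X$ touches~$Y$. By symmetry we assume that $L$
  touches~$X$. A member avoiding $X$ would meet both $L$ and~$Y$, and would have
  an edge between them, contrary to~$(*)$. So every member crosses~$X$. The side
  $L\cup Y$ is not good, by the choice of~$L$, and so Lemma~\ref{lem:cut} gives
  $\partial X\subseteq Z$.

  If $L$ does not touch~$Y$, then $\partial X$ separates $L$ from~$Y$, which is
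  impossible. So $L$ touches~$Y$, and by $(*)$ every member meets~$Y$. Thus every
  member crosses $L\cup X$, and
  $\partial(L\cup X)=\partial L\cup\partial X\subseteq Z$. Hence $L\cup X$ is
  good, contrary to the choice of~$L$.
\end{proof}

\section{The ear lemma}\label{sec:ear}
From now on $G$ need not be distance-hereditary. A \emph{frame} in a connected
graph $H$ is a pair $(A,D)$, where $A$ is a connected set and $D$ is a component
of $H-N[A]$. In a frame we have $\varnothing\ne N(D)\subseteq N(A)$. The next
lemma makes no assumption about holes.

\begin{lemma}\label{lem:ear}
  Let $(A,D)$ be a frame in $G$ such that $N[A]$ meets every member. Let
  $B\subseteq D\cup N(D)$ be a connected set meeting $N(D)$. Then one of the
  following holds.
  \begin{itemize}
    \item Every member meeting $D$ meets $A\cup B$.
    \item There are vertices $u^*,w^*$ and a component $D'$ of
      $G[D\setminus N[B]]$ touching $N(D)$, such that every member meeting $D$
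      meets $A\cup B\cup\{u^*,w^*\}\cup D'$.
  \end{itemize}
  In the second case, $(A\cup B,D')$ is a frame.
\end{lemma}
\begin{proof}
  The sets $A$ and $B$ are disjoint and $A\cup B$ is connected. Put
  \[
    S=N(D)\setminus B,\qquad S'=D\cap N(B),\qquad U=D\setminus N[B].
  \]
  An \emph{ear} is a path from $S$ to $S'$ whose interior is nonempty and lies
  in~$U$.

  Let $P$ be a member that meets $D$ and avoids $A\cup B$. It meets $N[A]$, so it
  is not contained in~$D$. We claim that there is an ear $P_1\cup P_2$ such that
  \begin{itemize}
    \item $P_1$ is a subpath of $P$ from some $u\in S$ to some vertex~$z$,
    \item $P_2$ is a path from $z$ to some $w\in S'$, possibly with $z=w$, that
      meets $P$ only in~$z$, and
    \item the interior of the ear meets~$P$.
  \end{itemize}
  Suppose first that $P$ meets~$S'$. Since $P$ can leave $D$ only through~$S$, it
  has a subpath $P_1$ from some $u\in S$ to some $w\in S'$ with interior in~$U$.
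  The interior is nonempty, since otherwise we could replace the edge $uw$ by a
  longer path through $A\cup B$. We take $z=w$.

  Suppose next that $P$ avoids~$S'$, so that it meets a component $F$ of $G[U]$.
  Because $D$ is connected and meets $N[B]$, the set $F$ touches~$S'$. Let $P_2$
  be a shortest path from $V(P)\cap F$ to $S'$ with interior in~$F$, and let $z$
  be its first vertex. Follow $P$ from $z$ to a first vertex $u$ outside~$F$, and
  let $P_1$ be this subpath. Since $N(F)\subseteq S\cup S'$, we have $u\in S$.
  This proves the claim.

  If the first outcome fails, then ears exist by the claim. Let $Y$ be a longest
  ear, with ends $u^*\in S$ and $w^*\in S'$, and let $D'$ be the component of
  $G[U]$ containing its interior. Then $D'$ touches $N(D)$, and it is a component
  of $G-N[A\cup B]$.

  Suppose that a member $P$ meets $D$ and avoids $A\cup B\cup\{u^*,w^*\}\cup D'$.
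  Take $P_1,P_2,u,z,w$ as in the claim. The interior of $P_1\cup P_2$ meets~$P$,
  so it lies in a component of $G[U]$ other than~$D'$. Form a path that starts
  at~$u$, goes through $A$ to~$u^*$, follows $Y$ to~$w^*$, goes through $B$ to $w$
  if $w\ne w^*$, and then follows $P_2$ to~$z$. This path meets $P$ only in $u$
  and~$z$. It is longer than~$Y$, and hence longer than~$P_1$. Substituting it for
  $P_1$ contradicts the maximality of~$P$.
\end{proof}

\section{Proof of the logarithmic bound}\label{sec:holes}
In this section, $\ell\ge3$ and $G$ has no hole of length more than~$\ell$.

\subsection{Gy\'arf\'as paths}
Let $(A,D)$ be a frame in a connected induced subgraph $H$ of~$G$, and suppose
that some subsets of~$D$, including $D$ itself, have been declared \emph{big}.
Put $D_1=D$, and choose a vertex $x_1$ of $H-D$ with a neighbor in~$D$. As long
as $G[D_i\setminus N(x_i)]$ has a big component, let $D_{i+1}$ be one, and choose
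$x_{i+1}\in D_i\cap N(x_i)$ with a neighbor in~$D_{i+1}$. Such a vertex exists
because $D_i$ is connected and contains a neighbor of~$x_i$.

The process stops with an induced path $x_1\cdots x_m$ in which only $x_1$ has a
neighbor in~$A$. The set $D_m$ is a big component of
$H-N[A\cup\{x_1,\ldots,x_{m-1}\}]$, it contains a neighbor of~$x_m$, and no
component of $G[D_m\setminus N(x_m)]$ is big.

\begin{lemma}\label{lem:window}
  Suppose that $m\ge\ell-2$. Let $X$ consist of the last $\ell-2$ vertices of
  $x_1\cdots x_m$, and let $C=(A\cup\{x_1,\ldots,x_m\})\setminus X$. Then every
  path of $G$ from $C$ to $D_m$ has an interior vertex in $N[X]$. In particular,
  $N(D_m)\cap V(H)\subseteq N[X]$.
\end{lemma}
\begin{proof}
  The sets $C$ and $D_m$ are connected and do not touch. Only the first vertex of
  $X$ has a neighbor in~$C$, and only the last has a neighbor in~$D_m$. Suppose
  that a path $Q$ from $C$ to $D_m$ has no interior vertex in $N[X]$. In the
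  connected graph $G[C\cup V(Q)\cup D_m]$, take a shortest path from $C\cap N(X)$
  to $D_m\cap N(X)$. It has at least three vertices, and its interior does not
  touch~$X$. Together with~$X$, it forms a hole of length at least $\ell+1$, a
  contradiction. For the last assertion, a vertex of $N(D_m)\cap V(H)$ outside
  $N[X]$ would have a neighbor in~$C$, and would give such a path~$Q$.
\end{proof}

\begin{lemma}\label{lem:dominate}
  Let $\mathcal F\subseteq\LL$ be nonempty. Let $Y$ be empty, or a connected set
  such that every element of $\mathcal F$ avoids $Y$ and meets $N(Y)$. Then there
  is a connected set $X\subseteq V(G)\setminus Y$ with $|X|\le\ell-2$ such that
  $X\cup Y$ is connected and $N[X]$ meets every element of~$\mathcal F$.
\end{lemma}
\begin{proof}
  The elements of $\mathcal F$ pairwise intersect, so they lie in one component
  $H$ of $G-Y$. Choose a vertex $a$ of~$H$, with a neighbor in $Y$ if
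  $Y\ne\varnothing$. We may assume that $X=\{a\}$ does not work, so that some
  component $D$ of $H-N[a]$ contains an element of~$\mathcal F$. Run the process
  above on the frame $(\{a\},D)$ in~$H$, calling a set big if it contains an
  element of~$\mathcal F$. If $m<\ell-2$, let $X=\{a,x_1,\ldots,x_m\}$. Otherwise
  let $X$ be as in Lemma~\ref{lem:window}.

  In both cases, $x_m\in X$ and $N(D_m)\cap V(H)\subseteq N[X]$. Every element of
  $\mathcal F$ meets~$D_m$. One that avoided $N[X]$ would lie in
  $D_m\setminus N(x_m)$, contrary to the stopping rule. Finally, suppose that
  $Y\ne\varnothing$ and $a\notin X$. Since $D_m$ is big, it meets $N(Y)$, and so
  some path from $a$ to $D_m$ has its interior in~$Y$. By
  Lemma~\ref{lem:window}, $Y$ meets $N[X]$.
\end{proof}

\subsection{The first frame}
\begin{lemma}\label{lem:start}
  There is a set $Z$ with $|Z|\le2\ell-2$ such that either $Z$ meets every member,
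  or there is a frame $(A,D)$ in $G$ with $A\subseteq Z$ such that each of $N[A]$
  and $Z\cup D$ meets every member.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:dominate}, there is a connected set $A_1$ with
  $|A_1|\le\ell-2$ such that $N[A_1]$ meets every member. We may assume that some
  member avoids~$A_1$.

  \emph{Paths.}
  Put $A=A_1$. A \emph{tail} is a path with at least two vertices whose first
  vertex is in $N(A)$ and whose other vertices are outside $N[A]$. Let $P$ be a
  member avoiding~$A$. No end of $P$ is in $N(A)$, since $P$ cannot be extended.
  So $P$ ends with a tail, starting at some vertex~$u$. Let $R$ be a longest tail,
  with first vertex~$r$. If $P$ avoided~$R$, we could replace the tail of $P$ by a
  path from $u$ through $A$ to~$r$, followed by~$R$, and get a longer path. So we
  take $Z=A\cup\{r\}$, and we let $D$ be the component of $G-N[A]$ containing
  $R-r$.

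  \emph{Cycles.}
  Apply Lemma~\ref{lem:dominate} with $Y=A_1$ to the members avoiding~$A_1$. This
  gives a connected set $A_2$ disjoint from~$A_1$ such that $A=A_1\cup A_2$ is
  connected, $|A|\le2\ell-4$, and every member avoiding $A$ meets both $N(A_1)$
  and $N(A_2)$. We may assume that there is such a member. If some such member $P$
  has only one vertex $u$ in $N(A)$, take $Z=A\cup\{u\}$ and let $D$ be the
  component of $G-N[A]$ containing $P-u$. This works because every member
  meets~$P$.

  So let every member $P$ avoiding $A$ have at least two vertices in $N(A)$. In
  the cyclic order of these vertices on~$P$, there are two consecutive ones $u,w$
  with $u\in N(A_1)$ and $w\in N(A_2)$. Thus $P$ has a subpath from $u$ to $w$
  with interior outside $N[A]$. The interior is nonempty, since otherwise we could
  replace the edge $uw$ by a path through~$A$.

  Among all paths of $G-A$ from $N(A_1)$ to $N(A_2)$ whose interior is nonempty
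  and lies outside $N[A]$, let $R$ be a longest, with ends $u^*\in N(A_1)$ and
  $w^*\in N(A_2)$. If $P$ avoided~$R$, we could lengthen $P$ by going from $u$
  through $A_1$ to~$u^*$, along~$R$, and through $A_2$ to~$w$. So we take
  $Z=A\cup\{u^*,w^*\}$, and we let $D$ be the component of $G-N[A]$ containing the
  interior of~$R$.
\end{proof}

\subsection{Halving the stability number}
\begin{lemma}\label{lem:halve}
  For every frame $(A,D)$ in~$G$, there is a connected set
  $B\subseteq D\cup N(D)$ meeting $N(D)$, with $|B|\le\ell-1$, such that every
  component $D'$ of $G[D\setminus N[B]]$ that touches $N(D)$ satisfies
  $\alpha(D')\le\alpha(D)/2$.
\end{lemma}
\begin{proof}
  Run the process with $H=G$, calling $U\subseteq D$ big if $U$ touches $N(D)$ and
  $\alpha(U)>\alpha(D)/2$. If $m\le\ell-2$, let $B=\{x_1,\ldots,x_m\}$. Otherwise
  take $X$ as in Lemma~\ref{lem:window}, choose $u\in N(D)$ with a neighbor
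  in~$D_m$, and let $B=X\cup\{u\}$. This set is connected because
  $u\in N(D_m)\subseteq N[X]$.

  In both cases, $x_m\in B$ and $N(D_m)\cap D\subseteq N[B]$. So a component $D'$
  of $G[D\setminus N[B]]$ either lies in $D_m\setminus N(x_m)$ or is disjoint from
  $N[D_m]$. In the first case $D'$ is not big, since it lies in a component of
  $G[D_m\setminus N(x_m)]$ and supersets of big sets are big. In the second case,
  $\alpha(D')\le\alpha(D)-\alpha(D_m)<\alpha(D)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
  We may assume that $G$ has at least two vertices. Start with the set $Z$ from
  Lemma~\ref{lem:start}. If it misses a member, then we have a frame $(A,D)$ with
  $A\subseteq Z$ such that each of $N[A]$ and $Z\cup D$ meets every member.

  In one round, we choose $B$ by Lemma~\ref{lem:halve} and apply
  Lemma~\ref{lem:ear}. In its first outcome, $Z\cup B$ meets every member and we
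  stop. In its second outcome, we replace $Z$ by $Z\cup B\cup\{u^*,w^*\}$ and
  $(A,D)$ by $(A\cup B,D')$. The stated properties of the frame are preserved, and
  $1\le\alpha(D')\le\alpha(D)/2$.

  There are therefore at most $\log_2\alpha(G)+1$ rounds, and each adds at most
  $\ell+1$ vertices. The final set meets every member and has size at most
  \[
    2\ell-2+(\ell+1)\bigl(\log_2\alpha(G)+1\bigr)
    \le(\ell+1)\bigl(\log_2\alpha(G)+3\bigr).\qedhere
  \]
\end{proof}

\section*{Statement of AI use}
The proofs and the text were produced by Claude, an AI model of Anthropic. They
have not been checked by a human reader or by computer. The references and the
account of earlier work are given from memory.

\end{document}
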